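\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\wt}{{\mathbf a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Projectivity of quasimap spaces]{Projectivity of the moduli spaces of stable quasimaps}
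\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14D22; Secondary 14D23, 14N35}

\maketitle

\noindent
{\bf Introduction.}\;\;
Stable quotients (\cite{MOP}, \cite{Toda}), stable quasimaps (\cite{CKM}, \cite{CCK}) and their Landau--Ginzburg counterparts (\cite{FJR}) have become basic objects of enumerative geometry and mirror symmetry (see \cite{CK}, \cite{Zhou}). Their moduli stacks are shown to be separated or proper by valuative criteria, and so the coarse moduli spaces are obtained only as algebraic spaces. For stable maps one knows much more, namely that the coarse space is projective (\cite{FP}, \cite{AV}). For quasimaps with base points on a varying curve, projectivity appears to have been established only in special cases. We prove it here for every target, genus and stability parameter, and we exhibit ample line bundles.

\vspace{.5em}

We work over $\CC$, in a setting that contains all of these theories. Let $\Gamma$ be a reductive group acting on an affine scheme $W$ of finite type. Fix a surjective character $\chi:\Gamma\to\Gm$ with kernel $G$, and a second character $\vartheta$ of $\Gamma$. Let $W^{ss}$ be the semistable locus of $G$ with respect to $\vartheta|_G$, and assume that all its points are stable. Then $X=[W^{ss}/G]$ is a separated Deligne--Mumford stack. A {\em quasimap} consists of
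\begin{enumerate}
\item a connected, balanced, $n$-pointed twisted curve $\cC$ of genus $g$, whose log canonical bundle we denote by $\omega$,
\item a principal $\Gamma$-bundle $P$ on $\cC$ with representable classifying morphism, together with an isomorphism $\chi(P)\cong\omega$, and
\item a section $u$ of $P\times^\Gamma W$ that takes values in $W^{ss}$ outside a finite set of smooth unmarked points, called {\em base points}.
\end{enumerate}
These are the Landau--Ginzburg quasimaps of \cite{FJR}. If $\Gamma=G\times\Gm$, where the second factor acts trivially on $W$ and lies in the kernel of $\vartheta$, they are the quasimaps to $X$ of \cite{CKM} and \cite{CCK}. Stable quotients are the case in which $X$ is a Grassmannian.

Let $L$ be the line bundle on $\cC$ associated with $\vartheta$, so that a function $s$ on $W$ of weight $\vartheta^m$ gives a section $s(u)$ of $L^m$. One calls $\vartheta$ {\em good} if these functions, for $m>0$, have no common zero on $W^{ss}$; this is automatic in the setting of \cite{CKM} and \cite{CCK}. For good $\vartheta$, the {\em length} $\ell(y)$ of a base point $y$ is the minimum of the numbers $\ord_y s(u)/m$, and a quasimap is {\em $\eps$-stable}, for a rational number $\eps>0$, if
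\begin{equation}\label{stability}
\omega+\eps L \text{ is ample}\qquad\text{and}\qquad \eps\,\ell(y)\leq 1 \text{ for every base point } y.
\end{equation}
It is {\em $\infty$-stable} if this holds for all large $\eps$. For any $\vartheta$, good or not, a quasimap is {\em $0+$-stable} if $\omega$ has nonnegative degree on each component of $\cC$, and $L$ has positive degree on each component on which $\omega$ has degree zero.

The bundle $\omega$ and a power of $L$ descend to the coarse curve. A family of quasimaps $f:\cC\to\cQ$ and a representation $V$ of $\Gamma$ therefore determine two $\QQ$-line bundles on $\cQ$,
\[
\kappa_\eps=\langle\,\omega+\eps L,\ \omega+\eps L\,\rangle
\qquad\text{and}\qquad
\lambda_V=\det Rf_*(P\times^\Gamma V).
\]
The brackets denote the Deligne pairing, so the class of $\kappa_\eps$ is $f_*\big((\omega+\eps L)^2\big)$.

\begin{thm}\label{main}
Let $\eps\in\QQ_{>0}\cup\{0+,\infty\}$, with $\vartheta$ good unless $\eps=0+$. Let $\cQ$ be a separated Deligne--Mumford stack of finite type, carrying a family of $\eps$-stable quasimaps in which no isomorphism class occurs infinitely often. Then the coarse moduli space $Q$ of $\cQ$ is a quasi-projective scheme. If $\eps\in\QQ_{>0}$ and $G$ acts faithfully on $V$, then $b\kappa_\eps-\lambda_V$ is ample on $Q$ for all $b\gg0$.
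\end{thm}

\noindent
The stack $\cQ$ is not assumed to be reduced or proper. If $\vartheta$ is good, a $0+$-stable or $\infty$-stable family over $\cQ$ is $\eps$-stable for some rational $\eps$, so the last assertion applies to it as well.

For a fixed class $\beta$, the moduli stack $Q^\eps_{g,n}(X,\beta)$ of quasimaps to $X$ is Deligne--Mumford and proper over $\Spec\CC[W]^G$ (\cite{CKM}, \cite{CCK}). The moduli stack $LGQ^\eps_{g,n}(X,\beta)$ of a gauged linear sigma model is Deligne--Mumford, separated and of finite type (\cite[Section 5]{FJR}). We regard markings as gerbes without chosen sections; this convention does not affect the coarse spaces.

\begin{cor}\label{moduli}
The coarse space of $Q^\eps_{g,n}(X,\beta)$ is projective over $\Spec\CC[W]^G$. In particular, all moduli spaces of $\eps$-stable quotients are projective. The coarse space of $LGQ^\eps_{g,n}(X,\beta)$ is quasi-projective. Each of these stacks has the resolution property, and is a locally closed substack of a smooth proper Deligne--Mumford stack with projective coarse space.
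\end{cor}

\vspace{.5em}

For the target $\PP^N$, projective moduli spaces were obtained by Musta\c{t}\u{a} and Musta\c{t}\u{a} in genus zero (\cite{MM}), and by Cooper for unpointed stable quotients of genus one (\cite{Cooper}). Projective embeddings are constructed and used in \cite{CFGKS} for hybrid models with $\eps=\infty$. There are also recent projectivity theorems for two related moduli problems, log Fano quasimaps (\cite{HH}) and log Calabi--Yau fibrations over curves (\cite{IZ}).

Our proof has two parts. For the target $\PP^N$ we compare $\kappa_\eps$ with an ample class on Hassett's spaces of weighted pointed curves; the comparison is a version of the minimizing property of stable models proved by Wang and Xu (\cite{WX}). For a general target, numerical criteria do not suffice, since $Q$ need not be proper. We use instead the method by which Nevins (\cite{Nevins}) represented functors of framed sheaves: the global sections of a torsion-free sheaf are restricted to an infinitesimal neighborhood on which the moduli problem is affine, and this gives a morphism to a Grassmann bundle. Here the neighborhood is that of finitely many points of the curve away from the base points. The resulting positivity of $-\lambda_V$ is related to the positivity of determinant bundles on affine Grassmannians, which is used for gauged maps from a fixed curve in \cite{HLH}.

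\vspace{.8em}

\noindent
{\bf Ample line bundles and twisted curves.}\;\;
In this section all stacks are separated Deligne--Mumford stacks of finite type. Such a stack is the quotient of an affine scheme by a finite group, \'etale locally on its coarse space (\cite[Lemma 2.2.3]{AV}). Every line bundle on it has a positive power that descends to the coarse space. We call the line bundle {\em ample} if the coarse space is a scheme and the descended power is ample. A morphism is {\em quasi-finite} if the map on isomorphism classes of $\CC$-points has finite fibers.

\begin{lem}\label{ample}
\begin{enumerate}
\item[a.] The pullback of an ample line bundle by a quasi-finite morphism is ample.
\item[b.] Let $\cE$ be a vector bundle on a stack $\cJ$ with affine coarse space, and let $\cU$ be the universal subbundle on a Grassmann bundle of $\cE$. Then the tensor product of $(\det\cU)^{-1}$ with any line bundle pulled back from $\cJ$ is ample.
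\item[c.] Let $\Phi:\cQ\to\cR$ be a morphism, $\kappa$ an ample line bundle on $\cR$, and $\Lambda$ a line bundle on $\cQ$. Suppose that $\cR$ is covered by \'etale morphisms $A\to\cR$, with $A$ affine, for which $\Lambda$ is ample on $\cQ_A=\cQ\times_\cR A$. Then $\Lambda+b\,\Phi^*\kappa$ is ample for $b\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the morphism of coarse spaces is separated and quasi-finite, hence quasi-affine by Zariski's main theorem.

In (b), the morphism of coarse spaces is proper, and each of its fibers is the image of a Grassmannian under a finite surjection. The descended line bundle is therefore ample on the fibers. It follows that it is relatively ample, and the base is affine.

For (c), let $Q$ and $R$ be the coarse spaces. It is enough to show that a descended power of $\Lambda$ is relatively ample for $Q\to R$. This is \'etale local on $R$, so we may suppose that $\cR=[A'/H]$ with $A'$ affine and $H$ finite. The schemes $A'\times_\cR A$ form an \'etale cover of $A'$, and by (a) the bundle $\Lambda$ is ample on the base change of $\cQ$ to each of them. Coarse spaces commute with \'etale base change, so $\Lambda$ is ample on $\cQ_{A'}$. Now $Q$ is the quotient by $H$ of the coarse space of $\cQ_{A'}$, and a line bundle on the quotient of a quasi-projective scheme by a finite group is ample if its pullback is.
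\end{proof}

For a pointed nodal curve $C$, let $C^\circ$ denote the complement of the nodes and markings. A twisted curve with coarse curve $C$ contains $C^\circ$ as an open substack.

\begin{lem}\label{extension}
Up to isomorphism, only finitely many quasimaps have a given pointed coarse curve $C$ and a given restriction to $C^\circ$. An automorphism of a quasimap that is the identity over $C^\circ$ is trivial.
\end{lem}

\begin{proof}
Let $y$ be a node or a marking, and let $C_y$ be the henselization of $C$ at $y$. Trivialize $\omega$ on $C_y$. This reduces $P$ to a $G$-bundle, and since $y$ is not a base point, the quasimap becomes a representable morphism to $X$. The image of $y$ in the coarse space of $X$ is determined by the restriction to $C^\circ$, because that space is separated. In an \'etale neighborhood of this image write $X=[Y/H]$, with $Y$ affine and $H$ finite.

A twisted curve over $C_y$ with a representable morphism to $[Y/H]$ is the same as an admissible $H$-cover $\widetilde C\to C_y$ with an equivariant morphism to $Y$; the twisted curve is $[\widetilde C/H]$ (see \cite{ACV}). The normalization of $\widetilde C$ and its morphism to $Y$ are determined by the restriction to $C^\circ$. If $y$ is a marking, $\widetilde C$ is normal. If $y$ is a node, $\widetilde C$ is obtained from the covers of the two branches by choosing a bijection between their fibers over $y$, and there are finitely many choices. An isomorphism over $C^\circ$ that respects these bijections extends uniquely over each $C_y$, and hence over $C$.
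\end{proof}

\vspace{.8em}

\noindent
{\bf Quasimaps to projective space.}\;\;
Fix $\eps\in\QQ_{>0}$ and let $\cR=Q^\eps_{g,n}(\PP^N,d)$. This proper Deligne--Mumford stack (\cite{Toda}, \cite{CKM}) parametrizes pointed nodal curves $(C,p_1,\dots,p_n)$ with a line bundle $L$ of degree $d$ and sections $s=(s_0,\dots,s_N)$ of $L$. The common zeros of the sections are finitely many smooth unmarked points, and \eqref{stability} holds with $\ell(y)=\min_j\ord_y s_j$. We will show that $\kappa_\eps$ is ample on $\cR$.

For a list $\wt=(a_i)$ of rational weights in $(0,1]$, let $\Mbar_{g,\wt}$ be Hassett's stack (\cite{Hassett}). It parametrizes nodal curves with smooth points $\sigma_i$ such that $\sum a_i\sigma_i$ has all coefficients at most $1$ and $K+\sum a_i\sigma_i$ is ample. We use two known results.
\begin{enumerate}
\item The stack $\Mbar_{g,\wt}$ is proper and Deligne--Mumford (\cite{Hassett}), and the class
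\[
\kappa_\wt=f_*\big((K_f+\textstyle\sum a_i\sigma_i)^2\big)
\]
of its universal curve is ample. This is the one-dimensional case of the ampleness of the logarithmic CM line bundle for stable pairs, due to Patakfalvi and Xu (\cite{PX}).
\item A line bundle on a proper algebraic space is ample if its top self-intersection on every positive-dimensional integral closed subspace is positive (\cite[Theorem 3.11]{Kollar}).
\end{enumerate}

\begin{lem}\label{comparison}
Let $T$ be a smooth projective variety and $f:C\to T$ a family of nodal curves. Let $\Delta$ be a nonnegative rational combination of effective Cartier divisors on $C$ such that $M=K_{C/T}+\Delta$ is $f$-nef. Let $f':(C',\Delta')\to T$ be a family of weighted stable curves that is isomorphic to $(C,\Delta)$ over a dense open subset of $T$, and put $M'=K_{C'/T}+\Delta'$. Then $f_*(M^2)-f'_*(M'^2)$ is the class of an effective $\QQ$-divisor.
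\end{lem}

\begin{proof}
Let $Y$ be a resolution, possibly disconnected, of the closure of the graph of the isomorphism. Denote its projections by $p:Y\to C$ and $p':Y\to C'$. The generic isomorphism represents $p^*M-p'^*M'$ by a $\QQ$-divisor $E$, no component of which dominates $T$.

Let $S$ be a component of $E$ that is not contracted by $p$. Since $f$ is flat with reduced fibers, $S$ dominates a prime divisor $T_0\subset T$, and $f$ is smooth at the generic point of $p(S)$. Localize $T$ at the generic point of $T_0$, and let $C_0$ and $C'_0$ be the closed fibers. Along $S$, the coefficient of
\[
p^*(K_C+\Delta+C_0)-K_Y
\]
is at least $1$, because $\Delta$ is effective. The coefficient of
\[
p'^*(K_{C'}+\Delta'+C'_0)-K_Y
\]
is at most $1$, because $(C',\Delta'+C'_0)$ is semi-log canonical. Indeed, this pair has toroidal normalization at the nodes of $C'_0$, and at any other point $\Delta'$ is a combination of sections of total weight at most $1$. The difference of the two displayed divisors is $E$, so $S$ has nonnegative coefficient in $E$.

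The divisor $-E$ is $p$-nef, since $M'$ is $f'$-ample. The negativity lemma (\cite[Lemma 3.39]{KM}), applied over the normalization of $C$, now gives $E\geq0$. Finally,
\[
f_*(M^2)-f'_*(M'^2)=(fp)_*\big(E\cdot(p^*M+p'^*M')\big),
\]
and the right side is effective because $p^*M+p'^*M'$ is nef over $T$.
\end{proof}

\begin{prop}\label{projectivespace}
The $\QQ$-line bundle $\kappa_\eps$ is ample on $\cR$.
\end{prop}

\begin{proof}
We prove that $\kappa_\eps$ is big on every positive-dimensional integral closed subspace of the coarse space. The case of curves then shows that it is nef. Its top self-intersections are therefore positive, and (2) applies.

Choose a smooth projective variety $T$ with a morphism to $\cR$ that is generically finite onto the given subspace. We may replace $T$ by any smooth projective generically finite cover. Let $f:C\to T$, $L$ and $s$ be the induced family. For $t\in T$, define a linear map on the space of linear forms by
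\[
\varphi_t:H^0(\PP^N,\cO(1))\longrightarrow H^0(C_t,L),\qquad l\longmapsto l(s).
\]
Fix a general point $t_0\in T$ and an integer $k\geq\max\big(\eps,\binom{N+2}{2}\big)$. We define effective Cartier divisors $D_1,\dots,D_k$ on $C$ and a morphism $e:T\to\PP^N$, distinguishing two cases.

Suppose first that $\varphi_{t_0}$ has rank at least two. Choose general linear forms $l_1,\dots,l_k$. Let $D_j$ be the divisor of $l_j(s)$, and let $e$ be a constant map.

Suppose next that $\varphi_{t_0}$ has rank one. The general quasimap of the family is then constant away from its base points, and its value defines a rational map $e$ from $T$ to $\PP^N$. We may assume that $e$ is a morphism. Since $C$ is reduced, $s$ is a section of the subbundle $L\otimes f^*e^*\cO(-1)$ of $L^{\oplus(N+1)}$. Let each $D_j$ be the divisor of this section.

In both cases put $\Delta=\sum p_i+\frac{\eps}{k}\sum D_j$. If $H$ is the hyperplane class, then
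\[
\omega+\eps L\sim_\QQ K_{C/T}+\Delta+\eps f^*e^*H.
\]
Thus $K_{C/T}+\Delta$ is $f$-ample, of degree $\delta=2g-2+n+\eps d>0$ on the fibers, and
\begin{equation}\label{kappaformula}
\kappa_\eps=f_*\big((K_{C/T}+\Delta)^2\big)+2\eps\delta\, e^*H .
\end{equation}
On $C_{t_0}$, each $D_j$ is the sum of the base divisor $\sum\ell(y)\,y$ and a residual divisor. By Bertini's theorem the residual divisors are reduced and pairwise disjoint, and they avoid the nodes, markings and base points. By \eqref{stability} and the inequality $\eps\leq k$, all coefficients of $\Delta|_{C_{t_0}}$ are at most $1$. The general fiber of $(C,\Delta)$ is therefore a weighted stable curve, with $n$ points of weight $1$ and $kd$ points of weight $\eps/k$. After replacing $T$, we can label the points of each $D_j$ over a dense open subset and extend the classifying map to a morphism $h:T\to\Mbar_{g,\wt}$. Lemma \ref{comparison} and \eqref{kappaformula} show that
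\[
\kappa_\eps-\big(h^*\kappa_\wt+2\eps\delta\,e^*H\big)
\]
is effective. By (1), it remains to prove that $(h,e):T\to\Mbar_{g,\wt}\times\PP^N$ is generically finite onto its image.

Let $t$ and $t'$ be points of a sufficiently small dense open subset of $T$ that have the same image. We show that the corresponding quasimaps are isomorphic. In the case of rank one this is clear, as the quasimap is determined by its pointed curve, its base divisor and its value. In the other case, identify the two pointed curves so that the divisors $D_j$ correspond, and identify both line bundles with $\cO(D_1)$. Then $\varphi_{t'}(l_j)$ is a scalar multiple of $\varphi_t(l_j)$ for each $j$. No nonzero quadratic form vanishes at all the $l_j$, so
\[
\varphi_t(l)\wedge\varphi_{t'}(l)=0\qquad\text{for all } l.
\]
Write $\varphi_t=(\alpha_i)$ and $\varphi_{t'}=(\alpha'_i)$ in a basis of $H^0(C_t,L)$, with $\alpha_1$ and $\alpha_2$ linearly independent. Then $\alpha_i\alpha'_j=\alpha_j\alpha'_i$ for all $i$ and $j$. Unique factorization gives $\alpha'_1=c\alpha_1$ for a scalar $c$, and hence $\varphi_{t'}=c\,\varphi_t$. The two quasimaps are therefore isomorphic. Since $T\to\cR$ is generically finite onto its image, so is $(h,e)$.
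\end{proof}

\vspace{.8em}

\noindent
{\bf Proof of Theorem \ref{main}.}\;\;
We may assume that $\cQ$ is connected. Let $\pi:\cC\to C$ be the morphism to the family of coarse curves; we write $f$ also for the projection $C\to\cQ$. We first construct a morphism
\[
\Phi:\cQ\longrightarrow\cR=Q^{\eps'}_{g,n}(\PP^N,d),\qquad \eps'\in\QQ_{>0},
\]
given by sections $t_0,\dots,t_N$ of a line bundle on $C$, with the following property:
\begin{enumerate}
\item[($*$)] for each $j$ there is a $\Gamma$-invariant affine open subset $W_j\subset W^{ss}$ such that $u$ takes values in $W_j$ wherever $t_j\neq0$.
\end{enumerate}

Suppose that $\vartheta$ is good. The graded algebra of functions on $W$ of weights $\vartheta^a$, $a\geq0$, is finitely generated. Choose $m>0$ and functions $s_0,\dots,s_N$ of weight $\vartheta^m$ that generate its $m$th Veronese subalgebra over $\CC[W]^\Gamma$. Put $t_j=s_j(u)$ and $W_j=\{s_j\neq0\}$. The $t_j$ generate $L^m$ at all nodes and markings, so $L^m$ and these sections descend to $C$. Moreover $\min_j\ord_y t_j=m\,\ell(y)$ at each base point. For rational $\eps$ we thus obtain $\Phi$, with $\eps'=\eps/m$ and
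\begin{equation}\label{pullback}
\Phi^*\kappa_{\eps'}=\kappa_\eps .
\end{equation}
An $\infty$-stable family is $3m$-stable. A $0+$-stable family is $\eps$-stable for small $\eps$, since lengths are bounded by $\deg L$. These two cases are therefore included.

Suppose now that $\eps=0+$ and $\vartheta$ is arbitrary. Decomposing the semi-invariants of $G$ under $\Gamma/G\cong\Gm$, we find finitely many functions $s_j$, of weights $\vartheta^m\chi^{c_j}$ with $m>0$, whose nonvanishing loci have union $W^{ss}$. As before, $L^m$ descends to $C$. There are an integer $r>0$ and a globally generated line bundle $B$ on $\cQ$ such that $B'=\omega^r\otimes f^*B$ is globally generated on $C$. Indeed, if $2g-2+n>0$, then $\omega$, being nef on the fibers, is pulled back from the universal curve over $\Mbar_{g,n}$; we take for $B$ the pullback of a sufficiently ample bundle on the projective coarse space of $\Mbar_{g,n}$. If $(g,n)=(0,2)$, a residue trivializes $\omega$. If $(g,n)=(1,0)$, then $\omega$ is the pullback of the Hodge bundle, whose twelfth power is generated by the modular forms of weight $12$. In these last two cases $B=\cO$ will do.

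Put $c=\max c_j$ and $c'=\min c_j$. Multiply each $s_j(u)^r$ by finitely many generating sections of $(B')^{c-c_j}\otimes f^*B^{c_j-c'}$. All the products are sections of
\[
L^{mr}\otimes\omega^{rc}\otimes f^*B^{c-c'},
\]
and their common zeros are the base points. This line bundle has nonnegative degree on each component of a fiber, and positive degree on those where $\omega$ has degree zero. The products therefore define a morphism $\Phi$ for small $\eps'$, and it satisfies ($*$).

\vspace{.5em}

Fix a representation $V$ of $\Gamma$ that is faithful on $G$. By Proposition \ref{projectivespace}, Lemma \ref{ample}(c) and \eqref{pullback}, the theorem will follow if every point of $\cR$ has an affine \'etale neighborhood $A$ such that $-\lambda_V$ is ample on $\cQ_A$.

Let $C_A\to A$ denote the universal curve over such a neighborhood. We may choose $A$ so that there are disjoint sections $x_1,\dots,x_k$ of $C_A$, contained in the smooth unmarked locus, with the following properties:
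\begin{enumerate}
\item[a.] $D=\sum x_i$ meets every component of every fiber, and hence is relatively ample;
\item[b.] for each $i$, some coordinate section $t_{j(i)}$ is nowhere zero along $x_i$;
\item[c.] the ideal of $x_i$ is generated near $x_i$ by a function $z_i$.
\end{enumerate}
Let $Z_\nu$ be the subscheme $(\nu+1)D$ of $C_A$. The functions $z_i$ identify it with $k$ copies of $A\times\Spec\CC[z]/(z^{\nu+1})$, and the forms $dz_i$ trivialize $\omega$ on it.

Put $X_i=[W_{j(i)}/G]$, and let $J_\nu X_i$ be the stack of morphisms from $\Spec\CC[z]/(z^{\nu+1})$ to $X_i$. The base change of $J_\nu X_i\to X_i$ to an \'etale chart is the jet scheme of that chart, so this morphism is affine and of finite type. Hence $J_\nu X_i$ is a separated Deligne--Mumford stack and is the quotient of an affine scheme by $G$. In particular,
\[
\cJ_\nu=A\times J_\nu X_1\times\dots\times J_\nu X_k
\]
has affine coarse space. There is a universal $G$-bundle on $Z_\nu\times_A\cJ_\nu$. Twist the vector bundle associated with $V$ by $\cO(qD)$, for an integer $q$ to be chosen shortly, and let $\cE_\nu$ be its direct image. This is a vector bundle on $\cJ_\nu$.

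Now consider the family of quasimaps over $\cQ_A$. Its coarse curve is the pullback of $C_A$, and $\pi$ is an isomorphism near $D$. On $Z_\nu$ the trivialization of $\omega\cong\chi(P)$ reduces $P$ to a $G$-bundle. By (b) and ($*$), restriction to $Z_\nu$ therefore defines a morphism
\[
\rho_\nu:\cQ_A\longrightarrow\cJ_\nu .
\]

Let $F=\pi_*(P\times^\Gamma V)$. \'Etale locally, $\pi_*$ is the functor of invariants of a finite group. Hence $F$ is flat over $\cQ_A$, its formation commutes with base change, and its fibers are torsion-free. Choose $q>0$ so that $F(qD)$ is globally generated and has no $H^1$ on every fiber. Then $\cH=f_*F(qD)$ is a vector bundle, and restriction to $Z_\nu$ gives a homomorphism
\[
\cH\longrightarrow\rho_\nu^*\cE_\nu .
\]
The locus where it is injective on fibers is open and grows with $\nu$. These loci cover $\cQ_A$, because by (a) a section of a torsion-free sheaf that vanishes to all orders along $D$ is zero. So there is a $\nu_0$ such that $\cH$ is a subbundle of $\rho_\nu^*\cE_\nu$ for $\nu\geq\nu_0$. We obtain morphisms
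\[
\gamma_\nu:\cQ_A\longrightarrow\Gr(\cE_\nu),\qquad \gamma_\nu^*\,\cU=\cH,
\]
where $\Gr(\cE_\nu)$ is the disjoint union of the Grassmann bundles of all ranks.

The sheaf $F(qD)/F$ is filtered with quotients $F|_{x_i}\otimes\cO(aD)|_{x_i}$, $1\leq a\leq q$, all of which are pulled back from $\cJ_\nu$. Thus $\lambda_V$ and $\det\cH$ differ by a line bundle pulled back from $\cJ_\nu$. By parts (a) and (b) of Lemma \ref{ample}, it remains to prove that $\gamma_\nu$ is quasi-finite for some $\nu$.

\vspace{.5em}

Fix a $\CC$-point $\xi$ of $\cQ_A$. For $\nu\geq\nu_0$, let $S_\nu$ be the set of isomorphism classes of points $\xi'$ with $\gamma_\nu(\xi')\cong\gamma_\nu(\xi)$. The $S_\nu$ form a decreasing sequence of closed subsets of the coarse space of $\cQ_A$, so they are eventually equal to their intersection $S_\infty$. We claim that $S_\infty$ is finite.

Let $\xi'\in S_\infty$. The points $\xi$ and $\xi'$ have the same image in $A$, so they have the same pointed coarse curve, which we now call $C$. Write $P,u,F$ and $P',u',F'$ for the data attached to them. The sets $\Isom(\gamma_\nu(\xi),\gamma_\nu(\xi'))$ are finite and nonempty, so their inverse limit is nonempty. An element of the limit gives an isomorphism
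\[
\widehat\psi:P|_{\widehat Z}\longrightarrow P'|_{\widehat Z},\qquad \widehat Z=\coprod_i\Spec\CC[[z_i]].
\]
It respects the identifications with $\omega$ and takes $u$ to $u'$. It also takes $H^0(C,F(qD))$ onto $H^0(C,F'(qD))$, where both are regarded as spaces of formal sections along $D$.

Identify these two vector spaces by $\widehat\psi$, and call the result $U$. We have two surjections
\[
F(qD)\longleftarrow U\otimes\cO_C\longrightarrow F'(qD).
\]
Since $F$ and $F'$ are torsion-free, a local section of $U\otimes\cO_C$ lies in either kernel if and only if it does so at the generic points of its domain. At the generic point of a component, this can be tested by expanding in Laurent series at a point $x_i$ of that component. The two expansions correspond under $\widehat\psi$, so the kernels coincide. We obtain an isomorphism $F\cong F'$ whose restriction to $\widehat Z$ is induced by $\widehat\psi$.

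Together with $\chi(P)\cong\omega\cong\chi(P')$, this gives an isomorphism $\psi$, over $C^\circ$, between the vector bundles associated with $P$ and $P'$ by the representation $V\oplus\chi$. That representation of $\Gamma$ is faithful, so $\Isom_\Gamma(P,P')$ is a closed subscheme of the scheme of isomorphisms of these vector bundles. The section $\psi$ lies in this subscheme over $\widehat Z$. Every connected component of the smooth curve $C^\circ$ contains some $x_i$, so $\psi$ lies in it over all of $C^\circ$. For the same reason $\psi$ takes $u$ to $u'$ over $C^\circ$. The two quasimaps thus have isomorphic restrictions to $C^\circ$.

By Lemma \ref{extension}, the points of $S_\infty$ give only finitely many isomorphism classes of quasimaps. Each occurs finitely often in $\cQ$, and $\cQ_A\to\cQ$ is quasi-finite. This proves the claim.

Consequently every point of the coarse space of $\cQ_A$ is isolated in its fiber under $\gamma_\nu$ once $\nu$ is large. For fixed $\nu$ the points that are isolated in their fibers form an open set, and these open sets grow with $\nu$. One of them is therefore the whole space. For that $\nu$ the morphism $\gamma_\nu$ is quasi-finite, and the theorem is proved. \qed

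\vspace{.8em}

\noindent
{\bf Proof of Corollary \ref{moduli}.}\;\;
The assertions about coarse spaces follow from Theorem \ref{main}, since a quasi-projective scheme that is proper over an affine scheme is projective over it.

For the rest we use a theorem of Kresch (\cite[Section 5]{Kresch}). It says that a separated Deligne--Mumford stack of finite type over $\CC$, which is a quotient stack and has quasi-projective coarse space, has the resolution property and admits an embedding of the stated kind. To see that one of our moduli stacks is a quotient stack, it suffices to find a vector bundle on which all automorphism groups act faithfully, since its frame bundle is then an algebraic space.

The morphism $\Phi$ provides a relatively ample line bundle on the universal coarse curve $C$. Let $M$ be a relatively very ample power of it such that $M$ and $F\otimes M$ are globally generated and have no $H^1$ on the fibers. Consider the vector bundle $f_*M\oplus f_*(F\otimes M)$. An automorphism of a quasimap that acts trivially on its fiber acts trivially on $C$, on $M$ and on $F$. It also acts trivially on $\chi(P)\cong\omega$, and hence on $P|_{C^\circ}$. By Lemma \ref{extension} it is the identity. \qed

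\end{document}
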